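# Equivariant gerbe holonomy by moving the grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradler, Wilson and Zeinalian extended the holonomy of an abelian gerbe to an equivariantly closed form on the space of maps from a torus. We give a short, self-contained proof of their theorem, with the same forms. The key point is that the derivative of holonomy is determined by the fact that holonomy is well defined. A variation with small support can be placed inside one face of the grid used to compute the holonomy, and then no edge or vertex term changes. The proof uses no Hochschild complexes, differential characters or classification of gerbes.

## 1. The theorem

Let $M$ be a smooth manifold. Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, with coordinates $(t,u)$ and orientation $dt\wedge du$, and put $M^{\mathbb T}=C^\infty(\mathbb T,M)$. As in [TWZ], we use the ordinary calculus of complex-valued forms on this Fréchet manifold. A tangent vector at $\gamma$ is a vector field along $\gamma$. Translations of $\mathbb T$ act on $M^{\mathbb T}$, with generating vector fields $\mathbf t_\gamma=\partial_t\gamma$ and $\mathbf u_\gamma=\partial_u\gamma$.

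**Gerbes.** An abelian gerbe with connection $\mathcal G$ consists of an open cover $\{U_p\}$ of $M$, real 2-forms $B_p$ on $U_p$, real 1-forms $A_{pq}$ on double intersections, and smooth functions $g_{pqr}=e^{-i\theta_{pqr}}$ on triple intersections. Here $\theta_{pqr}$ takes values in $\mathbb R/2\pi\mathbb Z$. Both $A$ and $\theta$ are alternating in their indices and, as usual, vanish when an index is repeated. The data satisfy

$$B_q-B_p=dA_{pq},\tag{G1}$$

$$A_{pq}+A_{qr}-A_{pr}=d\theta_{pqr},\tag{G2}$$

$$\theta_{pqr}+\theta_{prs}=\theta_{qrs}+\theta_{pqs}.\tag{G3}$$

Write $\Theta_{pqrs}$ for either side of (G3). That identity says that $\Theta$ is invariant under cyclic permutation of its indices. The *curvature* is the closed 3-form $H$ with $H|_{U_p}=dB_p$.

**Holonomy.** A *grid* cuts $\mathbb T$ into closed rectangles along finitely many horizontal and vertical circles, at least two of each. A *labelling* assigns an index to each face. A labelled grid *fits* $\gamma$ if $\gamma(f)\subset U_p$ whenever the face $f$ has label $p$. By the Lebesgue number lemma, every sufficiently fine grid can be labelled to fit a given $\gamma$.

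For a labelled grid that fits $\gamma$, put

- $B_f=B_p$ for a face $f$ with label $p$;
- $A_e=A_{pq}$ for an oriented edge $e$ with label $p$ on its left and $q$ on its right;
- $\Theta_v=\Theta_{pqrs}$ for a vertex $v$ surrounded counterclockwise by the labels $p,q,r,s$.

The *2-holonomy* is $hol=e^{iS}$, where

$$S(\gamma)=\sum_f\int_f\gamma^*B_f+\sum_e\int_e\gamma^*A_e-\sum_v\Theta_v(\gamma(v))\ \in\ \mathbb R/2\pi\mathbb Z.\tag{1}$$

Each edge is counted once, and its term does not depend on its orientation. This is the formula of Alvarez and Gawędzki [Al, Ga], in the rectangular form used in [TWZ, §4.2]. Lemma 1 below shows that it is independent of the labelled grid.

**The higher holonomies.** Let $\mathrm{ev}_x(\gamma)=\gamma(x)$, and average the curvature over the torus:

$$\eta=\int_{\mathbb T}\mathrm{ev}_x^*H\,dx,\qquad\text{that is,}\qquad \eta_\gamma(X,Y,Z)=\int_{\mathbb T}H(X,Y,Z)\,dt\,du .$$

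Define

$$\tau=\iota_{\mathbf u}\iota_{\mathbf t}\eta,\qquad \alpha=i\,\iota_{\mathbf u}\eta,\qquad \beta=-i\,\iota_{\mathbf t}\eta,\qquad hol_{2k,2\ell}=\frac{\alpha^k\wedge\beta^\ell}{k!\,\ell!}\,hol.\tag{2}$$

The 1-form $\tau$ is the transgression of $H$, written $It(H)$ in [TWZ].

**Theorem** ([TWZ, Theorem 4.17 and Corollary 4.18]). *Let $\mathcal G$ be any abelian gerbe with connection on $M$.*

*(a) The forms $hol_{2k,2\ell}\in\Omega^{2k+2\ell}(M^{\mathbb T})$ satisfy $hol_{0,0}=hol$ and, for all $k,\ell\ge0$,*

$$d\,hol_{2k,2\ell}=-\iota_{\mathbf t}\,hol_{2k+2,2\ell}=-\iota_{\mathbf u}\,hol_{2k,2\ell+2}=i\tau\wedge hol_{2k,2\ell}.$$

*(b) For $a,b\in\mathbb R$, the form*

$$Ch(\mathcal G,a,b)=\sum_{k,\ell\ge0}a^kb^\ell\,hol_{2k,2\ell}\ \in\ \prod_{n\ge 0}\Omega^{2n}(M^{\mathbb T})$$

*is annihilated by $\mathcal L_{\mathbf t}$, $\mathcal L_{\mathbf u}$ and $\iota_{-b\mathbf t+a\mathbf u}$. If $a+b=1$, it is also annihilated by $d+\iota_{\mathbf t}+\iota_{\mathbf u}$.*

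## 2. Earlier proofs, and what is new

The proof in [TWZ] builds a local higher Hochschild complex for the torus and shows that an iterated integral respects its differential and shuffle product. It defines the higher holonomies by chains on $M\times\mathbb T$, and then derives the product formula (2). The remaining step is the variation formula

$$d\,hol=i\tau\,hol.\tag{3}$$

This is proved there by differentiating every face, edge and vertex term of (1) and cancelling the boundary contributions. That $hol$ is well defined is quoted from the literature, for instance [GR, §2.2].

I know of no later proof of the theorem itself. Subsequent work on double loop spaces [HM, DH] constructs different objects. One can, however, shorten the original proof by taking (2) as the definition. The difficulty is then (3), a classical formula for which I know three kinds of proof.

1. *Cancellation of boundary terms*, as in [TWZ]. Generalizations appear in [LU] and [Gl]. This is a second cocycle computation, in addition to the one showing that holonomy is well defined.
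2. *Trivialization of the pulled-back gerbe*, as in Chatterjee's approach presented in [MP, §5]. This uses the cohomological classification of gerbes. It also needs a further Stokes computation to identify the result with the local formula; compare [SSW, §3.3].
3. *Fibre integration of differential characters* [BB]. Here (3) is essentially built into the definition of a character. The work lies in the theorem that the local formula defines a character with curvature $H$.

**What is new** is a proof of the Theorem that needs none of these. We deduce (3) in a few lines from the grid independence of (1). Grid independence is needed even to state the Theorem, and we prove it too, by changing one face label. With the input that [TWZ] take for granted, the whole proof consists of Steps 2 and 3 below.

The tools are old. Localizing a variation by a partition of unity is standard in the calculus of variations, and physicists routinely derive the field equations of a Wess–Zumino term in a local gauge. The averaged form $\eta$, its invariance and its relation to transgression appear in Han–Mathai [HM, §1.1]. Step 3 is the Leibniz-rule argument of [TWZ], written as an exponential in the manner of Atiyah–Bott [AB]. No result from these sources is assumed in Section 3.

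## 3. Proof of the Theorem

### Step 1. Holonomy is well defined

**Lemma 1.** *The value of (1) is the same for all labelled grids that fit $\gamma$. The function $S$ is smooth.*

*Proof.* Add a circle to the grid, and let both halves of each cut face keep its label. This does not change (1): integrals are additive, an edge on the new circle contributes $A_{pp}=0$, and a new vertex contributes $\Theta_{ppqq}=0$. Any two grids have a common refinement. It therefore suffices to change the label of a single face $f$ from $p$ to $q$, where $\gamma(f)\subset U_p\cap U_q$.

Orient the edges $e$ of $f$ counterclockwise, and let $n(e)$ be the label across $e$. By (G1), Stokes' theorem and (G2), the integrals in (1) change by

$$\sum_{e\subset\partial f}\int_e\gamma^*\big(A_{pq}+A_{q\,n(e)}-A_{p\,n(e)}\big)=\sum_{e\subset\partial f}\int_e\gamma^*d\theta_{pq\,n(e)} .$$

Modulo $2\pi$, this is a sum over the corners of $f$. Let $v$ be a corner, with labels $p,r,m,s$ in counterclockwise order starting from $f$. Then $r$ lies across the edge arriving at $v$, and $s$ lies across the edge leaving $v$. So the contribution at $\gamma(v)$ is $\theta_{pqr}-\theta_{pqs}$.

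The vertex term of (1) at $v$ is $-\Theta_{prms}=-\theta_{rms}-\theta_{prs}$, and it changes by $\theta_{prs}-\theta_{qrs}$. The two changes add to zero by (G3).

Finally, a labelled grid that fits $\gamma$ fits all nearby maps, and for a fixed labelled grid (1) is smooth. ∎

### Step 2. Move the grid away from the variation

**Lemma 2.** *We have $dS=\tau$. Equivalently, (3) holds.*

*Proof.* Fix $\gamma$ and a vector field $X$ along it. Every point of $\mathbb T$ lies in the interior of a face of some labelled grid that fits $\gamma$: take a fine grid whose circles miss the point. Both $dS(X)$ and $\tau(X)$ are linear in $X$. By a finite partition of unity, we may therefore assume that $X$ is supported in the interior of one face $f$ of one such grid. By Lemma 1, we may compute $S$ with that grid.

Choose a Riemannian metric on $M$, and put $\Gamma(\lambda,x)=\gamma_\lambda(x)=\exp_{\gamma(x)}(\lambda X(x))$ for small $\lambda$. The grid still fits $\gamma_\lambda$, and $\gamma_\lambda=\gamma$ outside the interior of $f$. Only the term of (1) belonging to $f$ changes, so

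$$S(\gamma_\lambda)-S(\gamma)=\int_f\gamma_\lambda^*B_f-\int_f\gamma^*B_f=\int_{[0,\lambda]\times f}\Gamma^*H .$$

The second equality is Stokes' theorem. The sides $[0,\lambda]\times\partial f$ contribute nothing, since $\Gamma$ is independent of its first variable there. Differentiating at $\lambda=0$ gives

$$dS(X)=\int_{\mathbb T}H(X,\partial_t\gamma,\partial_u\gamma)\,dt\,du=\eta(\mathbf t,\mathbf u,X)=\tau(X).\qquad∎$$

### Step 3. Exponentiate

The form $\eta$ is closed, since it is an average of closed forms over a compact parameter space. It is $\mathbb T$-invariant, since translation by $y$ replaces $\mathrm{ev}_x$ by $\mathrm{ev}_{x+y}$. Cartan's formula $\mathcal L=d\iota+\iota d$ therefore gives $d\alpha=d\beta=0$. Together with Lemma 2 and the anticommutativity of contractions, this gives the following table.

| | $d$ | $\iota_{\mathbf t}$ | $\iota_{\mathbf u}$ |
|---|---|---|---|
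| $hol$ | $i\tau\,hol$ | $0$ | $0$ |
| $\alpha$ | $0$ | $-i\tau$ | $0$ |
| $\beta$ | $0$ | $0$ | $-i\tau$ |

For arbitrary $a$ and $b$, definition (2) says that $C:=Ch(\mathcal G,a,b)=hol\cdot e^{a\alpha+b\beta}$. The three operators are graded derivations and $\alpha,\beta$ are even, so

$$dC=i\tau\wedge C,\qquad \iota_{\mathbf t}C=-a\,dC,\qquad \iota_{\mathbf u}C=-b\,dC.\tag{4}$$

In each degree these are polynomial identities in $a$ and $b$. Comparing coefficients proves (a).

It also follows from (4) that

$$\iota_{-b\mathbf t+a\mathbf u}C=0,\qquad (d+\iota_{\mathbf t}+\iota_{\mathbf u})C=(1-a-b)\,dC.$$

Finally, $d\iota_{\mathbf t}C=0$ by (4), and $\iota_{\mathbf t}dC=0$ by (a) and $\iota_{\mathbf t}^2=0$. Hence $\mathcal L_{\mathbf t}C=0$, and likewise $\mathcal L_{\mathbf u}C=0$. This proves (b) and completes the proof of the Theorem. ∎

## 4. The forms agree with the original ones

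Our definition (2) is word for word the formula in [TWZ, Proposition 4.15]. For completeness, we also check the agreement from their definitions. This section is only a translation and is not used in Section 3.

Fix one of their labelled grids, and let $\varepsilon(x,\gamma)=(\gamma(x),-x)\in M\times\mathbb T$. Write $t',u'$ for the coordinates on the last factor. Let $[c,\omega]$ be the Hochschild chain with the form $\omega$ on the cell $c$ and units elsewhere. Their extended iterated integral $E$ sends it to the fibre integral $\int_c\varepsilon^*\omega$. By [TWZ, Definitions 4.13 and 4.14], their $hol_{2k,2\ell}$ is the coefficient of $a^kb^\ell$ in

$$E\Big(\exp\Big(i\sum_f\big[f,\ B_f+aH\wedge dt'+bH\wedge du'\big]+i\sum_e[e,A_e]\Big)\prod_v\big[v,e^{-i\Theta_v}\big]\Big),\tag{5}$$

where chains are multiplied by the shuffle product.

The shuffle product of $[c_1,\omega_1],\dots,[c_n,\omega_n]$ has one term for each ordering of the free $t$-coordinates and of the free $u$-coordinates of points $x_j\in c_j$. The shuffle signs are the orientation signs. Thus $E$ sends each term to the integral of the product of the forms $\varepsilon^*\omega_j$ over the part of $c_1\times\dots\times c_n$ with that ordering. These parts tile the product up to measure zero, and all chains in (5) have even degree. By Fubini's theorem, $E$ turns the shuffle products in (5) into wedge products. This is the usual shuffle identity for iterated integrals [Ch].

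The terms in $B$, $A$ and $\Theta$ now give $e^{iS}$. For the others, let $\mathrm{ev}(x,\gamma)=\gamma(x)$. Then

$$\int_{\mathbb T}\varepsilon^*(H\wedge dt')=\int_{\mathbb T}dt\wedge\mathrm{ev}^*H=\iota_{\mathbf u}\eta,\qquad \int_{\mathbb T}\varepsilon^*(H\wedge du')=\int_{\mathbb T}du\wedge\mathrm{ev}^*H=-\iota_{\mathbf t}\eta .$$

So (5) equals $hol\cdot e^{a\alpha+b\beta}$, and the two constructions give the same differential forms.

## Appendix. The vector bundle warm-up

Before treating gerbes, [TWZ, Theorem 2.18] proves a pre-trace version of Bismut's theorem [Bi]. For a bundle $V\to M$ with connection $\nabla$, there are forms $hol_{2k}\in\Omega^{2k}(LM,\operatorname{End}\mathrm{ev}_0^*V)$, starting with the holonomy, such that

$$\nabla^*hol_{2k}=-\iota_{\mathbf t}\,hol_{2k+2},$$

where $\nabla^*$ is the induced connection. This too has a short direct proof. I claim no novelty for it: the differential equation is Bismut's, and a direct proof of equivariant closedness is in the appendix of [HL].

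Let $Q_s:\mathrm{ev}_s^*V\to\mathrm{ev}_0^*V$ be parallel transport from time $s$ back to time $0$. In the convention of [TWZ], the holonomy is $Q_1$. Under the identifications $Q_s$, the pullback of $\nabla$ to $[0,1]\times LM$ becomes $ds\,\partial_s+\nabla_s$. Its curvature is $R_s+ds\wedge\dot\nabla_s$, where $R_s=\nabla_s^2$.

The differential of the evaluation map kills $\partial_s-\mathbf t$, so this curvature has zero contraction with $\partial_s-\mathbf t$. Hence $\dot\nabla_s=\iota_{\mathbf t}R_s$. By the Bianchi identity, the operator $D_s=\nabla_s+\iota_{\mathbf t}$ satisfies $\dot D_s=[D_s,R_s]$.

Define $W_s$, degree by degree, by $\dot W_s=W_sR_s$ and $W_0=1$. Then

$$\frac{d}{ds}\big(W_sD_sW_s^{-1}\big)=W_s\big(\dot D_s-[D_s,R_s]\big)W_s^{-1}=0 .$$

So $W_1D_1=D_0W_1$. Since $\mathrm{ev}_1=\mathrm{ev}_0$, we also have $D_1=Q_1D_0Q_1^{-1}$. Therefore $W_1Q_1$ commutes with $D_0$, which says that $(\nabla^*+\iota_{\mathbf t})(W_1Q_1)=0$. Take $hol_{2k}$ to be the part of $W_1Q_1$ of degree $2k$.

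In a trivialization with $\nabla=d+A$ and curvature $R$, the form $Y_s=W_sQ_s$ solves $\dot Y_s=Y_s(\iota_{\mathbf t}\mathrm{ev}_s^*A+\mathrm{ev}_s^*R)$. Its Picard series is the iterated integral used in [TWZ].

## References

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

[Al] O. Alvarez, *Topological quantization and cohomology*, Comm. Math. Phys. 100 (1985), 279–309.

[BB] C. Bär and C. Becker, *Differential characters and geometric chains*, arXiv:1303.6457.

[Bi] J.-M. Bismut, *Index theorem and equivariant cohomology on the loop space*, Comm. Math. Phys. 98 (1985), 213–237.

[Ch] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[DH] G. Dai and F. Han, *Elliptic Chern characters and elliptic Atiyah–Witten formula*, arXiv:2601.18126.

[Ga] K. Gawędzki, *Topological actions in two-dimensional quantum field theories*, in Nonperturbative Quantum Field Theory (Cargèse, 1987), Plenum, 1988.

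[Gl] C. J. Glass, *The derivative of global surface-holonomy for a non-abelian gerbe*, arXiv:2002.09775.

[GR] K. Gawędzki and N. Reis, *WZW branes and gerbes*, arXiv:hep-th/0205233.

[HL] F. Hanisch and M. Ludewig, *A rigorous construction of the supersymmetric path integral associated to a compact spin manifold*, arXiv:1709.10027.

[HM] F. Han and V. Mathai, *T-duality with H-flux for 2d σ-models*, arXiv:2207.03134.

[LU] E. Lupercio and B. Uribe, *Holonomy for gerbes over orbifolds*, arXiv:math/0307114.

[MP] M. Mackaay and R. Picken, *Holonomy and parallel transport for Abelian gerbes*, arXiv:math/0007053.

[SSW] U. Schreiber, C. Schweigert and K. Waldorf, *Unoriented WZW models and holonomy of bundle gerbes*, Comm. Math. Phys. 274 (2007), 31–64.

[TWZ] T. Tradler, S. O. Wilson and M. Zeinalian, *Equivariant holonomy for bundles and abelian gerbes*, arXiv:1106.1668. Numbering refers to the arXiv version.
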